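\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Existence of Forest Stanley-Wilf Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ren proved by analytic methods that the rooted labeled forests and trees avoiding a set of patterns have a common Stanley-Wilf limit, provided that no pattern starts with its smallest entry or that none starts with its largest. We give a half-page counting proof. It rests on one injection, which links trees of equal size along an increasing forest on their roots. As a supplement, we show by a separate argument that the hypothesis on the patterns can be dropped, as conjectured by Garg and Peng.
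\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A \emph{pattern} is a permutation of $[k]=\{1,\ldots,k\}$ for some $k\ge1$, and a sequence \emph{avoids} it if none of its subsequences is ordered in the same way. A basic fact about this notion is the former Stanley-Wilf conjecture: the $n$th root of the number of permutations of $[n]$ avoiding a given pattern converges to a finite limit. Arratia \cite{A} obtained convergence from supermultiplicativity, and Marcus and Tardos \cite{MT} established finiteness.

Anders and Archer \cite{AA} carried pattern avoidance over to unordered rooted labeled forests by imposing it on every path from a root to a leaf. Write $f_n(S)$ and $t_n(S)$ for the numbers of forests and of trees on $[n]$ that avoid all patterns in a set $S$. Garg and Peng proposed the following counterpart of the Stanley-Wilf conjecture.

\begin{conj}[{\cite[Conjecture 7.2]{GP}}]
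\label{gp}
For every set $S$ of patterns, the sequences $f_n(S)^{1/n}/n$ and $t_n(S)^{1/n}/n$ converge to a common limit.
\end{conj}

The main theorem of \cite{R} confirms this for many sets, among them every set consisting of one pattern of length at least $2$. Our purpose is to give it a short proof.

\begin{thm}[{Ren \cite[Theorem 1.2]{R}}]
\label{main}
Suppose that no pattern in $S$ starts with $1$, or that no pattern in $S$ starts with its largest entry. Then $f_n(S)^{1/n}/n$ and $t_n(S)^{1/n}/n$ converge to a common finite limit.
\end{thm}

The only earlier proof that we know is Ren's. It writes the exponential generating function of $f_n$ as the solution of a Bernoulli differential equation and approximates it by the solutions of truncated equations. It then shows that their dominant poles converge, applies coefficient asymptotics for meromorphic functions, and compares coefficients by induction. We replace all of these steps by the inequality
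\[\frac{f_{qm}}{(qm)!}\ge\left(\frac{f_{m-1}}{m!}\right)^q,\]
which we prove by an injection. No generating functions are needed, and the only outside fact we use is $(n!)^{1/n}\sim n/e$.

Several ingredients come from earlier work. Placing the smallest label at a new root is Ren's first step as well \cite[Proposition 3.2]{R}. The forests we build lie in the classes by which Ren interprets the truncated equations \cite[Remark 3.7]{R}, where every vertex with many descendants is smaller than all of them. The passage from the inequality to the limit is the usual proof of Fekete's lemma \cite{Fe}. That lemma was applied to permutations in \cite{A}, and to counts of labeled graphs divided by $n!$ by McDiarmid, Steger, and Welsh \cite{MSW}. Our contribution is the injection.

We also record a second argument, which is longer and plays no part in our proof of Theorem \ref{main}. To our knowledge its conclusion is new.

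\begin{thm}
\label{all}
Conjecture \ref{gp} holds for every set $S$ of patterns.
\end{thm}

Section \ref{def} fixes terminology. The proof of Theorem \ref{main} is contained entirely in Subsection \ref{uncovered}. Subsection \ref{arbitrary} proves Theorem \ref{all}, and Subsection \ref{values} extracts bounds on the limit from the two arguments. Section \ref{fut} poses two questions.

\section{Definitions and Notations}
\label{def}

\begin{defn}
A \emph{forest} on a finite set $V$ of real numbers is an acyclic graph with vertex set $V$ and one chosen \emph{root} in each component. A \emph{tree} is a forest with exactly one component. A vertex $w\ne v$ is a \emph{descendant} of $v$ if $v$ lies on the path from a root to $w$, and a \emph{child} of $v$ if it is also adjacent to $v$. A forest is \emph{increasing} if each vertex is smaller than its children.
\end{defn}

We identify vertices with their labels. Neither the components nor the children of a vertex are ordered.

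\begin{defn}
An \emph{instance} of a pattern $\pi(1)\cdots\pi(k)$ in a forest is a sequence of vertices $v_1,\ldots,v_k$, each a descendant of the previous one, such that $v_i<v_j$ exactly when $\pi(i)<\pi(j)$. A forest \emph{avoids} $S$ if it has no instance of any pattern in $S$.
\end{defn}

Avoidance depends only on the relative order of the labels, so any $n$-element set carries $f_n=f_n(S)$ forests and $t_n=t_n(S)$ trees that avoid $S$. The empty forest gives $f_0=1$. A forest is specified by naming the parent of each vertex, with each root naming itself, so $f_n\le n^n$.

Following \cite{R}, we call $S$ \emph{uncovered} if it satisfies the hypothesis of Theorem \ref{main}. Reversing the order of the labels shows that $f_n$ and $t_n$ do not change when each pattern in $S$, of length $k$ say, has its entries $i$ replaced by $k+1-i$. This operation exchanges the two cases of the hypothesis.

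\section{Forest Stanley-Wilf Limits}
\label{asy}

\subsection{Uncovered sets}
\label{uncovered}

By the symmetry just noted, we may assume in this subsection that no pattern in $S$ starts with $1$. Consequently,
\begin{equation}
\label{low}\tag{$*$}
\text{no instance of a pattern in $S$ starts at a vertex smaller than all of its descendants.}
\end{equation}
In particular, a tree rooted at its smallest vertex avoids $S$ exactly when the forest below the root does. There are thus $f_{m-1}$ such trees on any $m$-element set, and
\begin{equation}
\label{chain}\tag{$**$}
f_{m-1}\le t_m\le f_m\qquad(m\ge1).
\end{equation}

Placing $q$ of these trees side by side loses a factor of $q!$, because the components of a forest are unordered. The idea of the proof is that linking their roots by an increasing forest regains exactly this factor.

\begin{lem}
\label{key}
For all $m,q\ge1$, we have $\displaystyle\frac{f_{qm}}{(qm)!}\ge\left(\frac{f_{m-1}}{m!}\right)^q$.
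\end{lem}

\begin{proof}
Build a forest on $[qm]$ by taking all the edges chosen in the following steps.
\begin{enumerate}
\item Partition $[qm]$ into $q$ unordered blocks of size $m$. There are $(qm)!/(q!\,m!^q)$ ways.
\item On each block, choose a tree that avoids $S$ and is rooted at the minimum of the block. There are $f_{m-1}^q$ ways.
\item Choose an increasing forest on the $q$ minima, whose roots will be the roots of the result. There are $q!$ ways, since the $j$th smallest minimum is either a root or a child of one of the $j-1$ smaller ones.
\end{enumerate}

The result avoids $S$. Indeed, the descendants of a block minimum lie in its own block or in blocks with larger minima, so by \eqref{low} no instance starts there. Any other vertex has all of its descendants in its own block, whose tree avoids $S$.

The result also determines the choices. The block minima are precisely the vertices with at least $m-1$ descendants. The edges between them give the forest of step (3), and deleting these edges leaves the blocks and their trees. Hence $f_{qm}$ is at least the product of the three counts, which is $(qm)!\,(f_{m-1}/m!)^q$.
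\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a_n=(f_{n-1}/n!)^{1/n}>0$ and $\lambda=\sup_{n\ge1}a_n$, which is finite because $f_{n-1}\le n^n$. Fix $m$, and for $n>m$ let $q=\lfloor(n-1)/m\rfloor$, so that $n-m\le qm\le n-1$. By \eqref{chain} and Lemma \ref{key},
\[n!\,a_n^n=f_{n-1}\ge f_{qm}\ge(qm)!\,a_m^{qm}\ge n!\,n^{-m}a_m^{qm}.\]
Since $qm/n\to1$, taking $n$th roots gives $\liminf_n a_n\ge a_m$. This holds for every $m$, so $a_n\to\lambda$. Finally, \eqref{chain} says that
\[n!\,a_n^n\le t_n\le f_n=(n+1)!\,a_{n+1}^{n+1}.\]
As $(n!)^{1/n}\sim n/e$, both $t_n^{1/n}/n$ and $f_n^{1/n}/n$ tend to $\lambda/e$.
\end{proof}

\begin{rem}
The proof applies word for word to consecutive avoidance, in which each vertex of an instance must be a child of the previous one.
\end{rem}

\begin{rem}
\label{naive}
The literal analogue of Arratia's inequality, $f_{m+n}\ge\binom{m+n}{m}f_mf_n$, is raised in \cite[Subsection 3.1]{R} as a possibility supported by data. It can fail for uncovered sets. For $S=\{213,231,312,321\}$, the recurrence $t_{n+1}=t_n+f_n$ of \cite[Proposition 3.12]{R} and the identity $f_n=\sum_{i=1}^n\binom{n-1}{i-1}t_if_{n-i}$ give
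\[f_1,\ldots,f_8=1,\ 3,\ 12,\ 62,\ 395,\ 2994,\ 26331,\ 263729,\]
whereas $\binom84f_4^2=269080$.
\end{rem}

\subsection{Arbitrary sets}
\label{arbitrary}

Now let $S$ be any set of patterns, so that \eqref{low} is no longer available, and put
\[\lambda=\limsup_{n\to\infty}(f_n/n!)^{1/n}\le e.\]
We will cut large trees into pieces to show that many trees of some moderate size exist, and then join such trees under a common root. Bounding the size of a labeled class by cutting its members into small pieces is a known technique; see for instance \cite{DN}.

\begin{defn}
A tree is \emph{extendable} if its root can be given a new parent, with a suitable real label, so that the enlarged tree avoids $S$. Let $p_n$ be the number of extendable trees on $[n]$.
\end{defn}

A connected subgraph of an extendable tree, rooted at its highest vertex, is extendable by the same new label. Also $p_n\le t_n\le f_n$. Deleting the root of a tree that avoids $S$ leaves a set of extendable trees. By the exponential formula \cite[Chapter II]{FS}, the series $\sum f_nx^n/n!$ is therefore bounded coefficientwise by $\exp(xe^{P(x)})$, where $P(x)=\sum p_nx^n/n!$. So $\sum f_nx^n/n!$ and $P(x)$ have the same radius of convergence, that is, $\limsup(p_n/n!)^{1/n}=\lambda$.

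\begin{lem}
\label{cut}
Let $H_m(x)=\sum_{i=m}^{2m-1}p_{i+1}x^i/i!$. Then $\lambda y\le e^{H_m(y)}$ for all $m\ge1$ and $y>0$.
\end{lem}

\begin{proof}
Take an extendable tree on $[n]$, and repeat the following step while more than $m$ vertices remain. Let $v$ be a deepest vertex with at least $m$ descendants. The subtree at each child of $v$ has at most $m$ vertices, so some collection of these subtrees has total size between $m$ and $2m-1$. Remove its vertex set $I$, and record the extendable tree on $I\cup\{v\}$ as a \emph{piece}.

The original tree is determined by the set of pieces and by the final tree, which is extendable and has at most $m$ vertices. The sets $I$ and the vertex set of the final tree partition $[n]$. For a given $I$ of size $i$, there are at most $np_{i+1}$ possible pieces. Hence $p_n/n!$ is at most the coefficient of $x^n$ in $Q(x)e^{nH_m(x)}$, where $Q(x)=\sum_{k=1}^mp_kx^k/k!$. It follows that $p_ny^n/n!\le Q(y)e^{nH_m(y)}$. Take $n$th roots and let $n\to\infty$.
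\end{proof}

\begin{lem}
\label{glue}
If $j,q\ge1$ and $n>qj$, then $\displaystyle\frac{t_n}{(qj)!}\ge\frac1{q!}\left(\frac{p_j}{(j+1)^2\,j!}\right)^q$.
\end{lem}

\begin{proof}
The sequence $t_2,t_3,\ldots$ is nondecreasing. To see this, give the smallest leaf $\ell$ of a tree a sibling leaf $\ell+\frac12$ and relabel in order. This preserves avoidance, and it is injective because $\ell$ is still the smallest leaf. We may therefore assume that $n=qj+1$.

For some $a\in\{0,\ldots,j\}$, at least $p_j/(j+1)$ trees on $[j]$ are extendable by the label $a+\frac12$. Put $b=j-a$, and take $qa+1$ as the root of a tree on $[n]$. Distribute the other labels among $q$ numbered blocks, each receiving $a$ labels smaller than the root and $b$ larger ones. Place a copy of one of those trees on each block and attach it to the root. The result avoids $S$, and each result arises at most $q!$ times. Thus
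\[t_n\ge\frac{(qa)!\,(qb)!}{q!\,(a!\,b!)^q}\left(\frac{p_j}{j+1}\right)^q
=\frac{(qj)!}{q!}\cdot\frac{\binom ja^q}{\binom{qj}{qa}}\left(\frac{p_j}{(j+1)\,j!}\right)^q.\]
It remains to apply a standard binomial estimate. With $\theta=a/j$, the term $\binom ja\theta^a(1-\theta)^b$ is the largest of the $j+1$ terms in the expansion of $(\theta+(1-\theta))^j$, so it is at least $1/(j+1)$. On the other hand, $\binom{qj}{qa}\theta^{qa}(1-\theta)^{qb}\le1$. Hence $\binom ja^q/\binom{qj}{qa}\ge(j+1)^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Since $t_n\le f_n$, it suffices to show that $\liminf(t_n/n!)^{1/n}\ge\lambda$, and we may assume that $\lambda>0$. Fix $y>1/\lambda$. For large $n$, apply Lemma \ref{cut} with $m=\lfloor\sqrt n\rfloor$. One of the $m$ terms of $H_m(y)$ is at least $\log(\lambda y)/m>0$, so some $j$ with $\sqrt n<j\le2\sqrt n$ satisfies
\[\frac{p_j}{(j+1)^2\,j!}\ge\frac{y^{1-j}\log(\lambda y)}{mj(j+1)^2}\ge y^{-j}n^{-3}.\]
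Let $q=\lfloor(n-1)/j\rfloor\le\sqrt n$. Lemma \ref{glue} and the bounds $(qj)!\ge n!\,n^{-j}$ and $q!\le n^q$ give
\[t_n/n!\ge y^{-qj}n^{-j-4q}=y^{-n}e^{O(\sqrt n\log n)}.\]
Hence $\liminf(t_n/n!)^{1/n}\ge1/y$, and we let $y$ decrease to $1/\lambda$.
\end{proof}

\subsection{Bounding forest Stanley-Wilf limits}
\label{values}

Write $L_S=\lambda/e$ for the common limit. The two arguments approximate it from opposite sides using finitely many counts. Convergent lower bounds of a different form appear in \cite{R}, and convergent upper bounds are requested in \cite[Question 4.1]{R}.

\begin{cor}
\label{bounds}
If $S$ is uncovered, then
\[eL_S=\sup_{m\ge1}\left(\frac{f_{m-1}}{m!}\right)^{1/m}=\lim_{m\to\infty}\left(\frac{f_{m-1}}{m!}\right)^{1/m}.\]
For every $S$, the numbers
\[U_m=\inf_{y>0}\ \frac1y\exp\left(\sum_{i=m}^{2m-1}\frac{t_{i+1}y^i}{i!}\right)\]
satisfy $U_m\ge eL_S$ and $U_m\to eL_S$.
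\end{cor}

\begin{proof}
The first statement was shown in the proof of Theorem \ref{main}. Lemma \ref{cut} and $p_n\le t_n$ give $U_m\ge\lambda$. If $y>0$ and $\lambda y<1$, then $\sum_it_{i+1}y^i/i!$ converges, so $\limsup U_m\le1/y$. Hence $U_m\to\lambda$.
\end{proof}

\section{Future Work}
\label{fut}

For uncovered $S$, Corollary \ref{bounds} gives $f_n/n!\le(n+1)(eL_S)^{n+1}$ for all $n$. A matching lower bound would be a step toward the precise asymptotics predicted in \cite[Conjecture 4.4]{R}.

\begin{quest}
Is $f_n/n!\ge n^{-O(1)}(eL_S)^n$ for every uncovered set $S$?
\end{quest}

The counterexample in Remark \ref{naive} uses four patterns, which leaves the following case unsettled.

\begin{quest}
Does $f_{m+n}\ge\binom{m+n}mf_mf_n$ hold whenever $S$ consists of a single pattern?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AA} K. Anders and K. Archer, Rooted forests that avoid sets of permutations, \emph{European J. Combin.} \textbf{77} (2019), 1--16.

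\bibitem{A} R. Arratia, On the Stanley-Wilf conjecture for the number of permutations avoiding a given pattern, \emph{Electron. J. Combin.} \textbf{6} (1999), Note N1.

\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norine, Small graph classes and bounded expansion, \emph{J. Combin. Theory Ser. B} \textbf{100} (2010), 171--175.

\bibitem{Fe} M. Fekete, \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, \emph{Math. Z.} \textbf{17} (1923), 228--249.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GP} S. Garg and A. Peng, Classical and consecutive pattern avoidance in rooted forests, arXiv:2005.08889.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley-Wilf conjecture, \emph{J. Combin. Theory Ser. A} \textbf{107} (2004), 153--160.

\bibitem{MSW} C. McDiarmid, A. Steger, and D. J. A. Welsh, Random planar graphs, \emph{J. Combin. Theory Ser. B} \textbf{93} (2005), 187--205.

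\bibitem{R} M. Ren, Stanley-Wilf limits for patterns in rooted labeled forests, arXiv:2310.02499.

\end{thebibliography}

\end{document}
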